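# Residually finite and solvable subgroups of Thompson's group $V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finitely generated residually finite subgroup of Thompson's group $V$ is virtually abelian-by-(subgroup of a direct product of free groups). We also classify the finitely generated solvable subgroups of $V$. In particular:

- No finitely generated weakly branch group embeds in $V$.
- A finitely generated solvable group embeds in $V$ if and only if it embeds in an iterated wreath product of copies of $\mathbb Z$ and finite groups. Equivalently, it is the transition group of finitely many context-free graphs of polynomial growth.
- If a finitely generated subgroup of $V$ has no non-abelian free subgroup, then all its residually finite quotients are virtually metabelian.

The first two statements answer questions of Bodart, D'Angeli, Perego and Rodaro.

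---

Thompson's group $V$ contains all finite groups and all countable free groups, and its class of subgroups is closed under direct products and wreath products with $\mathbb Z$. Its finitely generated subgroups are co-context-free [13], and much work has gone into deciding which groups occur among them.

Most obstructions were found one family at a time (see [6] for a survey). They exclude infinite finitely generated torsion groups [18], the group $\mathbb Z^2*\mathbb Z$ [3], and the right-angled Artin groups containing it [7]. Recently Bodart, D'Angeli, Perego and Rodaro [4], and independently Jaspars [12], characterised the finitely generated subgroups of $V$ by their actions on context-free graphs. In [4] this is used to exclude groups of intermediate growth, the Basilica group and the Hanoï Towers groups. That paper leaves two problems open: whether any weakly branch group embeds in $V$ [4, §7.1], and how to describe the solvable subgroups [4, §6.2].

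Our first result treats all residually finite groups at once, and in particular all linear groups.

**Theorem A.** *Let $G$ be a finitely generated residually finite subgroup of $V$. There are a finite-index subgroup $G_1\le G$ and an abelian normal subgroup $M\trianglelefteq G_1$ such that $G_1/M$ embeds in a direct product of finitely many free groups.*

Both layers are needed, since $V$ contains the residually finite groups $(\mathbb Z\wr F_2)^k$ (see [1]). The theorem settles the first problem.

**Corollary B.** *No finitely generated weakly branch group embeds in $V$.*

Finite generation is necessary here, because the finitary automorphisms of the binary tree form a branch subgroup of $V$.

For the second problem, set $W_0=1$ and
$$W_{n+1}=(W_n\wr\mathbb Z)\wr \mathrm{Sym}(n+1),$$
where the first wreath product is restricted and the symmetric group permutes $n+1$ copies of $W_n\wr\mathbb Z$.

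**Theorem C.** *For a finitely generated virtually solvable group $G$, the following are equivalent:*

1. *$G$ embeds in $V$;*
2. *$G$ embeds in $W_n$ for some $n$;*
3. *$G$ is the transition group of a finite union of context-free graphs of polynomial growth.*

The implication (1) ⇒ (3) was asked for in [4, §6.2]. The equivalence of (1) and (2) is the analogue for $V$ of the description of solvable groups of piecewise linear homeomorphisms of the interval, due to Bleak [2] and Navas [16].

Without free subgroups, the two theorems combine into a complete answer.

**Theorem D.** *Let $G$ be a finitely generated group without non-abelian free subgroups.*

- *If $G\le V$, then every residually finite quotient of $G$ is virtually metabelian.*
- *If $G$ is residually finite, then it embeds in $V$ if and only if a finite-index subgroup embeds in $(A\wr \mathbb Z)^k$, for some $k$ and some finitely generated abelian group $A$.*

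The first part applies to every finitely generated subgroup of Thompson's group $F$. In the presence of free subgroups, Theorem A is only a necessary condition, and we do not determine which extensions occur.

The proofs study the minimal sets of the action on the Cantor set. To each infinite minimal set we attach a proximal action on finite subsets. If that action is topologically free, the quasi-tree property of Schreier graphs [4, 11] yields a virtually free quotient. If it is not, residual finiteness shows that the minimal set can be ignored.

Several ingredients come from earlier work. The contraction arguments follow Margulis [15], Hurtado–Militon [10] and Malicet–Militon [14]. Lemma 4.2 adapts Gruenberg's argument [9] that a residually finite wreath product with infinite top group has an abelian base. The first step of Proposition 5.1 is borrowed from the theory of finitary permutation groups [17].

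## 1. Background

### 1.1 Thompson's group $V$

Let $\mathfrak C=\{0,1\}^{\mathbb N}$, and let $[u]$ be the cone of sequences with prefix $u$. A homeomorphism $g$ maps $[u]$ *rigidly* onto $[v]$ if $g(u\xi)=v\xi$ for all $\xi$. The group $V$ consists of the homeomorphisms for which every point lies in such a cone $[u]$. Groups act on the left, and $G|_Y$ is the permutation group induced on an invariant set $Y$.

For $x\in[u]$ as above, put $\delta(g,x)=|v|-|u|$. Then $\delta(hg,x)=\delta(h,gx)+\delta(g,x)$. On the stabiliser of $x$ this gives a homomorphism $\varphi_x=\delta(\cdot,x)$ to $\mathbb Z$, whose kernel consists of the elements that are the identity near $x$. It vanishes unless $x$ is eventually periodic. If $\varphi_x(g)>0$, the powers of $g$ contract a neighbourhood of $x$ to $x$.

Let $E(g)$ be the interior of the set of periodic points of $g$. Call $g$ *pure* if it fixes all its periodic points.

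**Theorem 1.1** (Brin [5]; see also [10, §5]). *Every $g\in V$ has a pure positive power. If $h$ is pure, then $E(h)$ is clopen, and $h$ has finitely many fixed points outside $E(h)$. These form a set $\mathrm{Att}(h)$, on which $\varphi_x(h)>0$, and a set $\mathrm{Rep}(h)$, on which $\varphi_x(h)<0$. Near each point outside $E(h)\cup\mathrm{Rep}(h)$, the sequence $h^n$ converges uniformly to a point of $\mathrm{Att}(h)$.*

### 1.2 Schreier graphs

A labelled graph is *context-free* if the words labelling loops at a base vertex form a context-free language. The *transition group* of a union of Schreier graphs is the permutation group induced on its vertices.

**Theorem 1.2.** *Let $G$ be a finitely generated group.*

(a) *If $G\le V$, the Schreier graph of every orbit in $\mathfrak C$ is quasi-isometric to a tree* [11, Theorem A], [4, §2.2].

(b) *If $G\le V$, then $G$ acts faithfully on a finite union of orbits in $\mathfrak C$ whose Schreier graphs are context-free* [4, §2.1].

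(c) *The transition group of a finite union of context-free graphs embeds in $V$* [4, Theorem A].

We also use the fact that a finitely generated group quasi-isometric to a tree is virtually free [8, Chapter 20].

**Lemma 1.3** (Neumann's separation lemma [17]). *If all orbits of a group action are infinite, then any finite set can be moved off any other finite set.*

### 1.3 Flows

A *$G$-flow* is a compact metrisable space with an action of $G$ by homeomorphisms. It is *minimal* if all orbits are dense. In that case finitely many translates of any non-empty open set cover it. It is *proximal* if, for any two points $x,y$, there are $\gamma_n\in G$ such that $\gamma_nx$ and $\gamma_ny$ have a common limit.

A proximal flow has a unique minimal subset, which therefore lies in every orbit closure. A finite product of proximal flows is proximal, since coordinates can be brought together one at a time.

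**Lemma 1.4.** *Let $Z$ be a minimal proximal $G$-flow.*

(a) *Finite-index subgroups act minimally and proximally on $Z$.*

(b) *Let $Y$ be a minimal $G$-flow. Let $(L_y)_{y\in Y}$ be subgroups of $G$ such that $L_{\gamma y}=\gamma L_y\gamma^{-1}$, and such that $\{y: f\in L_y\}$ is open for every $f\in G$. If some $L_y$ acts non-trivially on $Z$, then $L_y|_Z$ is infinite for every $y$.*

*Proof.* (a) It suffices to treat a normal subgroup $G_0$. Proximality passes to $G_0$, by taking a subsequence of $(\gamma_n)$ inside one coset. The unique minimal set of $G_0$ is then $G$-invariant, so it equals $Z$.

(b) Suppose $\Phi=L_y|_Z$ is finite. There is a neighbourhood $O$ of $y$ such that $L_{y'}|_Z\supseteq\Phi$ for all $y'\in O$. If $\gamma y\in O$, then $\gamma\Phi\gamma^{-1}\supseteq\Phi$, so $\gamma$ normalises $\Phi$. Finitely many left translates of $\{\gamma:\gamma y\in O\}$ cover $G$. Hence a finite-index subgroup $G_0$ centralises $\Phi$.

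Let $f\in\Phi$ and $z\in Z$. Bringing $z$ and $fz$ together with elements of $G_0$ produces a fixed point of $f$. The fixed set of $f$ is closed and $G_0$-invariant, so $f=1$ by (a). Thus $L_y$ acts trivially. Every element of every $L_{y'}$ lies in some $L_{\gamma y}$, so it acts trivially too. ∎

## 2. Collapsing the Cantor set

Throughout this section, $G\le V$ is finitely generated.

### 2.1 Reduced groups

The set $E(G)=\bigcap_{g\in G}E(g)$ is closed and invariant. It does not change when $G$ is replaced by a finite-index subgroup. The next lemma is close to results of [10, 18].

**Lemma 2.1.** *The set $E(G)$ is clopen, and a finite-index subgroup of $G$ acts trivially on it.*

*Proof.* We first show that a point $x$ with infinite orbit is not in $E(G)$. Choose $L$ such that each generator and its inverse map every cone of length $L$ rigidly. Take an infinite path of distinct points $x_n=g_nx$ in the Schreier graph, where $g_n$ is the product of the first $n$ labels. The sequence $\delta(g_n,x)$ has bounded increments.

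If $|\delta(g_n,x)|\le D$ for all $n$, then each $g_n$ maps the cone of length $L+D$ around $x$ rigidly onto a cone of length at most $L+2D$. This leaves finitely many possible $x_n$, which is impossible. So, reversing subpaths if necessary, there are finite paths $y_0,\dots,y_m$ in the orbit along which the accumulated values $\delta_0,\dots,\delta_m$ increase by an arbitrarily large total amount.

Call $i$ a *record* if $\delta_j>\delta_i$ for all $i<j\le m$. Since increments are bounded, we get arbitrarily many records. Choose records $i<j$ with $y_i$ and $y_j$ in the same cone $[u]$ of length $L$. The element $g$ read from $y_i$ to $y_j$ maps $[u]$ rigidly onto a smaller cone containing $y_j$, hence onto a proper subcone of $[u]$. Therefore $y_i\notin E(g)$, and $x\notin E(G)$.

Now let $x\in E(G)$. Its stabiliser has finite index, so it is finitely generated. Each generator is the identity near $x$, so the whole stabiliser is the identity on one neighbourhood of $x$. This neighbourhood lies in $E(G)$. The lemma follows by compactness. ∎

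Put $X=\mathfrak C\setminus E(G)$. By compactness, there are pure elements $h_1,\dots,h_r\in G$ such that
$$X=\bigcup_{i=1}^r\bigl(\mathfrak C\setminus E(h_i)\bigr).\tag{1}$$

**Definition 2.2.** The group $G$ is *reduced* if it acts trivially on $E(G)$, and every minimal subset of $X$ remains minimal under all finite-index subgroups.

**Lemma 2.3.** *The group $G$ has a reduced subgroup of finite index. If $G$ is reduced, then the minimal subsets of $X$ are*

- *finitely many fixed points, forming a set $\Sigma$, with $\varphi_a(G)\neq0$ for each $a\in\Sigma$, and*
- *finitely many infinite sets $\Lambda_1,\dots,\Lambda_m$.*

*Proof.* Let $G_0$ have finite index. It contains powers of the $h_i$. By (1), each $G_0$-minimal subset of $X$ meets the finite set $\bigcup_i\mathrm{Att}(h_i)\cup\mathrm{Rep}(h_i)$. So the number of these subsets is bounded independently of $G_0$.

Among the finite-index subgroups acting trivially on $E(G)$, choose $G_0$ for which this number is largest. Under a finite-index normal subgroup of $G_0$, each $G_0$-minimal set splits into minimal sets, and by maximality there is only one piece. So $G_0$ is reduced.

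A finite set that is minimal under all finite-index subgroups is a point. A fixed point $a\in X$ lies outside some $E(h_i)$, so $\varphi_a(h_i)\ne0$. ∎

### 2.2 Collapses

Assume from now on that $G$ is reduced.

**Definition 2.4.** A *collapse* of a closed invariant set $Y\subseteq X$ is a map $p\colon Y\setminus R\to Y$ with finite image, where $R$ is finite, which is a locally uniform limit of a sequence $(g_n)$ in $G$. We call $R$ its *exceptional set*.

A collapse is locally constant. We will use two observations.

- **(C1)** If $z_n\in Y$ and $g_nz_n$ stays away from the image of $p$, then every accumulation point of $(z_n)$ lies in $R$.
- **(C2)** If $\gamma_j\in G$ converge pointwise on the image of $p$ to a map $e$, then $e\circ p$ is a collapse. It is the limit of $\gamma_jg_{n_j}$ when $n_j$ grows fast enough.

**Lemma 2.5.** *There is a collapse of $X$ which, for every finite-index subgroup $G_0$, is a locally uniform limit of elements of $G_0$.*

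*Proof.* Let $p_i(x)=\lim_n h_i^nx$, and put $p=p_r\circ\dots\circ p_1$ and $R=\bigcup_i\mathrm{Rep}(h_i)$. For $x\in X\setminus R$, let $i$ be the first index with $x\notin E(h_i)$. Near $x$, the elements $h_1,\dots,h_{i-1}$ are the identity, and $h_i^n$ converges uniformly to a point of $\mathrm{Att}(h_i)$. Hence $p$ has finite image on $X\setminus R$. Moreover
$$p=\lim_{n_r\to\infty}\cdots\lim_{n_1\to\infty}h_r^{n_r}\cdots h_1^{n_1},$$
each limit being uniform on compact subsets of $X\setminus R$. Replacing the $h_i$ by powers lying in $G_0$ does not change $p$. ∎

**Corollary 2.6** (compare [10, 14]). *For each infinite minimal set $\Lambda$, the group $G|_\Lambda$ contains a non-abelian free subgroup.*

*Proof.* Restrict the collapse to $\Lambda$, and let $R$ and $A$ be its exceptional set and image. By Lemma 1.3, choose pairwise disjoint translates $\gamma_1R,\gamma_2A,\gamma_3R,\gamma_4A$. Take small disjoint neighbourhoods $U_1,\dots,U_4$ of them. For large $n$, the element $\gamma_2g_n\gamma_1^{-1}$ maps $\Lambda\setminus U_1$ into $U_2$, and $\gamma_4g_n\gamma_3^{-1}$ maps $\Lambda\setminus U_3$ into $U_4$. The ping-pong lemma applies. ∎

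## 3. Infinite minimal sets

In this section $G$ is reduced and $\Lambda$ is one of its infinite minimal sets. The action on $\Lambda$ need not be proximal, so we replace it by an action on finite subsets.

### 3.1 Tuples

Choose a collapse $p\colon\Lambda\setminus R\to\Lambda$ whose image $A_0$ has the least possible cardinality $k$. Its fibres $B_1,\dots,B_k$ are non-empty open subsets of $\Lambda$, called *basins*. Let $\mathcal Z$ be the closure of the orbit of $A_0$ in the Hausdorff topology. We call its elements *tuples*, and write $\mathcal Z^*$ for the set of tuples disjoint from $R$.

**Lemma 3.1.**

(a) *Every tuple has $k$ points, and is the image of a collapse whose fibres are $B_1,\dots,B_k$.*

(b) *Every $A\in\mathcal Z^*$ meets each basin in exactly one point.*

(c) *The flow $\mathcal Z$ is minimal and proximal.*

(d) *The tuples containing a given point form a closed nowhere dense set. The union of a dense set of tuples is dense in $\Lambda$.*

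*Proof.* By (C2), each tuple is the image of a collapse $e\circ p$. The choice of $k$ forces $e$ to be injective on $A_0$, which gives (a).

If $A\in\mathcal Z^*$ is the image of a collapse $q$, then $p\circ q$ is a collapse with image $p(A)$. So $p$ is injective on $A$, which gives (b).

By (b), the sequence defining $p$ sends each $A\in\mathcal Z^*$ to $A_0$ in the limit. Any two tuples can be moved into $\mathcal Z^*$ simultaneously by Lemma 1.3. This gives (c).

If the tuples through some point had non-empty interior, then by minimality all tuples would meet one finite set, contrary to Lemma 1.3. Finally, the union of all tuples is closed and invariant, so it equals $\Lambda$. This gives (d). ∎

### 3.2 Tuples are blocks

The next proposition is where we use that $\Lambda$ stays minimal under finite-index subgroups.

**Proposition 3.2.** *For each $f\in G$, the set of tuples $A$ with $0<|A\cap fA|<k$ is nowhere dense.*

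*Proof.* For $A\in\mathcal Z^*$ and $J\subseteq\{1,\dots,k\}$, write $A_J=A\cap\bigcup_{i\in J}B_i$. Suppose the proposition fails for $f$.

*Step 1: there is a proper non-empty set $J$ such that each $A\in\mathcal Z^*$ admits some $I\subseteq R$ with $A_J\cup I\in\mathcal Z$.*

The function $|A\cap fA|$ is upper semicontinuous, hence locally constant on a dense open set. So it takes a constant value $j$, with $0<j<k$, near some tuple $A_1$. For $A$ near $A_1$, the tuple $fA$ therefore consists of the $j$ points of $A$ close to $A_1\cap fA_1$, together with $k-j$ points that stay away from $A_1$.

Let $(g_n)$ converge to a collapse with image $A_1$, as in Lemma 3.1(a). Let $J$ index the basins sent into $A_1\cap fA_1$. For $A\in\mathcal Z^*$ and large $n$, we get
$$g_n^{-1}fg_nA=A_J\cup I_n,$$
where $g_nI_n$ stays away from $A_1$. By (C1), a subsequence of these tuples converges to $A_J\cup I$ with $I\subseteq R$.

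*Step 2: there are a set $J'$ of size $j$ and a single set $I'$ of size $k-j$ such that $A_{J'}\cup I'\in\mathcal Z$ for all $A\in\mathcal Z^*$.*

The finitely many sets $\{A\in\mathcal Z^*:A_J\cup I\in\mathcal Z\}$, for $I\subseteq R$, are closed in $\mathcal Z^*$ and cover it. So one of them contains a non-empty open set $\mathcal U$. Fix the corresponding $I$.

Let $(g_n')$ converge to a collapse whose image lies in $\mathcal U$ and whose fibres are the basins. Let $J'$ index the basins that it sends into $\bigcup_{i\in J}B_i$. By Lemma 3.1(b), $|J'|=j$. For $A\in\mathcal Z^*$ and large $n$, we have $g_n'A\in\mathcal U$ and $(g'_nA)_J=g'_n(A_{J'})$. Hence $A_{J'}\cup (g_n')^{-1}I$ is a tuple. Take for $I'$ the limit of a subsequence of $(g'_n)^{-1}I$.

*Step 3: the closure of $W=\bigcup_{i\in J'}B_i$ has finitely many translates.*

Let $\gamma\in G$ satisfy $\gamma I'\cap R=\emptyset$, and let $W_\gamma$ be the union of the basins that miss $\gamma I'$. Suppose $A$ and $\gamma A$ both lie in $\mathcal Z^*$. Applying Lemma 3.1(b) to the tuples $\gamma(A_{J'}\cup I')$ and $\gamma A$ gives
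$$\gamma A\cap W_\gamma=\gamma (A_{J'})=\gamma A\cap\gamma W.$$
By Lemma 3.1(d), the open sets $\gamma W$ and $W_\gamma$ agree on a dense set. So $\gamma\overline W$ is the closure of a union of basins.

Now choose $\gamma_1,\dots,\gamma_k$ such that the sets $\gamma_l^{-1}R$ are pairwise disjoint. Since $|I'|<k$, every $\gamma\in G$ satisfies $\gamma_l\gamma I'\cap R=\emptyset$ for some $l$. This leaves finitely many possibilities for $\gamma\overline W$.

Thus $\overline W$ is invariant under a finite-index subgroup. It is non-empty and misses the basins outside $J'$. This contradicts the fact that $G$ is reduced. ∎

Call a tuple $A$ *generic* if it satisfies the following three conditions:

- none of its points is eventually periodic;
- every $f\in G$ with $fA=A$ fixes a neighbourhood of $A$ in $\mathcal Z$;
- every $f\in G$ satisfies $fA=A$ or $fA\cap A=\emptyset$.

Since $G$ is countable, Lemma 3.1(d) and Proposition 3.2 show that the non-generic tuples form a meagre set. By the first condition, an element fixing a generic tuple pointwise is the identity near it in $\mathfrak C$.

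### 3.3 Tame and wild minimal sets

Let $T$ be the kernel of the action of $G$ on $\mathcal Z$. Call $\Lambda$ *tame* if every element fixing a non-empty open subset of $\mathcal Z$ lies in $T$, and *wild* otherwise.

**Proposition 3.3.**

(a) *If $\Lambda$ is tame, then $G/T$ is virtually free.*

(b) *If $\Lambda$ is wild, then some $g\in G\setminus T$ is the identity on a neighbourhood, in $\mathfrak C$, of a tuple.*

*Proof.* Fix a generic tuple $A$.

(a) The stabiliser of $A$ is $T$, so the Schreier graph of $A$ is a Cayley graph of $G/T$. Let $x\in A$. By the third genericity condition, $\gamma x\mapsto\gamma A$ is a well-defined covering of Schreier graphs. Its fibres are $T$-orbits. We show that they have uniformly bounded diameter.

Choose $t_1,\dots,t_l\in T$ inducing the distinct elements of $T|_A$. These elements preserve every tuple. By continuity, they induce $l$ distinct permutations on each tuple in some neighbourhood $\mathcal O$ of $A$. If $\gamma A\in\mathcal O$, then $T|_{\gamma A}$ also has order $l$, so the $t_i$ induce all of it.

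There is a finite set $K\subseteq G$ such that every tuple is moved into $\mathcal O$ by some $\kappa\in K$. So any two points of a fibre are related by one of the finitely many elements $\kappa^{-1}t_i\kappa$.

The covering is therefore a quasi-isometry. By Theorem 1.2(a), the group $G/T$ is quasi-isometric to a tree, hence virtually free.

(b) For a tuple $A'$, let $L_{A'}$ be the group of elements fixing a neighbourhood of $A'$ in $\mathcal Z$. By Lemma 1.4(b), $L_A|_{\mathcal Z}$ is infinite. The elements of $L_A$ fixing $A$ pointwise form a finite-index subgroup, so one of them lies outside $T$. It is the identity near $A$. ∎

## 4. Residually finite subgroups

Let $G$ be reduced, with $\Sigma$ and $\Lambda_1,\dots,\Lambda_m$ as in Lemma 2.3. Let $\mathcal Z_i$ be the flow of tuples of $\Lambda_i$, and $T_i$ its kernel.

The product $\prod_i\mathcal Z_i$ is proximal. Let $\mathcal Y$ be its minimal subset, which is a point if $m=0$. It projects onto each $\mathcal Z_i$.

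The preimage in $\mathcal Y$ of a closed nowhere dense subset of $\mathcal Z_i$ is nowhere dense. Otherwise finitely many translates of the preimage would cover $\mathcal Y$, and then finitely many nowhere dense sets would cover $\mathcal Z_i$. In particular, some point of $\mathcal Y$ has all its coordinates generic.

For $y=(A_1,\dots,A_m)$, write
$$|y|=\Sigma\cup A_1\cup\dots\cup A_m.$$
From now on, $R$ denotes the exceptional set of the collapse of $X$ from Lemma 2.5.

### 4.1 Small elements

**Lemma 4.1.** *Let $y\in\mathcal Y$, and let $G_0\le G$ have finite index.*

(a) *For each finite set $D\subseteq X$, some sequence in $G_0$ converges on $D$ to a map into $|y|$.*

(b) *Some sequence in $G_0$ converges locally uniformly on $X\setminus R$ to a map into $|y|$.*

*In both cases, the limit sends points of $\Lambda_i$ into $A_i$.*

*Proof.* (a) View $D$ as a point of $X^{|D|}$. We replace it repeatedly by points of its $G$-orbit closure. Each property we obtain is closed and invariant, so it persists through later steps.

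First, every orbit closure contains a minimal set. Treating the coordinates one at a time, we may assume that all of them lie in $\Sigma\cup\Lambda_1\cup\dots\cup\Lambda_m$.

Next, for each $i$, move the coordinates lying in $\Lambda_i$ off the exceptional set of the collapse defining $\mathcal Z_i$, and apply that collapse. Now all coordinates lie in $|y'|$ for some $y'\in\prod_i\mathcal Z_i$. Since the orbit closure of $y'$ contains $\mathcal Y$, we may assume that $y'\in\mathcal Y$.

The $G$-orbit closure of $D$ is a finite union of translates of its $G_0$-orbit closure. So the latter also contains a configuration inside $|y'|$ for some $y'\in\mathcal Y$. Finally, $G_0$ acts minimally on $\mathcal Y$ by Lemma 1.4(a), so we can take $y'=y$.

(b) Apply (a) to the image of the collapse from Lemma 2.5, and use (C2).

The last assertion holds because $\Lambda_i$ is closed and invariant. ∎

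Call $f\in G$ *small* if it is the identity on a neighbourhood of $|y|$ for some $y\in\mathcal Y$. Conjugates of small elements are small.

**Lemma 4.2.**

(a) *Any two small elements commute in every finite quotient of $G$.*

(b) *If $G$ is residually finite, then small elements act trivially on every $\mathcal Z_i$.*

*Proof.* Let $f$ be the identity on an open neighbourhood $U$ of some $|y|$, and let $G_0$ have finite index. By Lemma 4.1(a), some $\gamma\in G_0$ satisfies $\gamma R\subseteq U$. Then $\gamma^{-1}f\gamma$ is supported in the compact set
$$Z=\gamma^{-1}(X\setminus U)\subseteq X\setminus R.$$
By Lemma 4.1(b), elements of $G_0$ move $Z$ into any neighbourhood of any $|y'|$, with $Z\cap\Lambda_i$ landing near the $i$-th coordinate of $y'$.

(a) Take for $G_0$ the kernel of the finite quotient, and let $f'$ be small. By the above, a $G_0$-conjugate of $f$ is supported in a set where $f'$ is the identity. It commutes with $f'$, so $[f,f']\in G_0$.

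(b) Suppose $f$ acts non-trivially on $\mathcal Z_i$. Then it moves a generic tuple $A$, so $fA\cap A=\emptyset$. Choose a neighbourhood $W$ of $A$ in $\Lambda_i$ with $fW\cap W=\emptyset$. By the above, some conjugate $f'$ of $f$ fixes $\Lambda_i\setminus W$ pointwise. It moves some $z\in W$, and
$$f'fz=fz\neq ff'z.$$
But small elements of a residually finite group commute, by (a). ∎

### 4.2 Discarding the wild minimal sets

Define the normal subgroup
$$N=\bigcap_{a\in\Sigma}\ker\varphi_a\ \cap\bigcap_{\Lambda_i\text{ tame}}T_i .$$
For $y=(A_1,\dots,A_m)\in\mathcal Y$ and $0\le j\le m$, let $N_j(y)$ be the subgroup of elements of $N$ that are the identity near $A_1\cup\dots\cup A_j$. Thus $N_0(y)=N$, and $N_m(y)$ consists of small elements. For each $j$, the family $(N_j(y))_{y\in\mathcal Y}$ is equivariant and satisfies the openness condition of Lemma 1.4(b).

**Lemma 4.3.** *Let $1\le j\le m$. Suppose that some $f\in N_{j-1}(y)$ satisfies $fA_j\cap A_j=\emptyset$. Then $N_j(y)|_{\mathcal Z_j}$ is infinite.*

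*Proof.* Since $f\in N\setminus T_j$, the set $\Lambda_j$ is wild. By Proposition 3.3(b), some $g\notin T_j$ is the identity on an open set $U$ containing a tuple of $\mathcal Z_j$. By Lemma 4.1(a), after conjugating $g$ we may also assume that $R\cap\Lambda_j\subseteq U$.

Let $(g_n)$ converge on $X\setminus R$ to a map into $|y|$, as in Lemma 4.1(b). Put $f_n=g_n^{-1}fg_n\in N$. For a given point $x$ and all large $n$, the following hold.

- If $x\in\Lambda_i\setminus R$ with $i<j$, then $f_n$ is the identity near $x$. Indeed, $g_nx$ tends to a point of $A_i$.
- If $x\in\Lambda_j\setminus R$, then $f_n^{-1}x\in U$. Indeed, $g_n(f_n^{-1}x)=f^{-1}g_nx$ tends to a point outside $A_j$. By (C1), applied on $\Lambda_j$, the points $f_n^{-1}x$ accumulate only on $R\cap\Lambda_j$.

By Lemma 3.1(d), we can choose $y'=(A_1',\dots,A_m')\in\mathcal Y$ with
$$A_j'\subseteq U\setminus R\qquad\text{and}\qquad A_i'\cap(R\cup gR)=\emptyset\quad\text{for }i<j.$$
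Choose also $A''\in\mathcal Z_j$ disjoint from $R$ with $gA''\ne A''$. For large $n$, consider
$$f'=g\,f_n\,g^{-1}f_n^{-1}\in N.$$

For $x\in A_i'$ with $i<j$, the element $f_n$ is the identity near both $x$ and $g^{-1}x$. So $f'$ is the identity near $x$.

For $x\in A_j'\cup A''$, we have $f_n^{-1}x\in U$, so $f'$ agrees with $g$ near $x$. Hence $f'$ is the identity near $A'_j$, and it moves $A''$.

Thus $f'\in N_j(y')$ acts non-trivially on $\mathcal Z_j$. Lemma 1.4(b) completes the proof. ∎

*Proof of Theorem A.* By Lemma 2.3, we may assume that $G$ is reduced. Fix $y\in\mathcal Y$ with generic coordinates. We claim that, for each $j$, at least one of the following holds:

- $N_j(y)$ has finite index in $N$;
- $N_j(y)|_{\mathcal Z_l}$ is infinite for some $l$.

This is clear for $j=0$. Assume it for $j-1$. If $N_{j-1}(y)$ preserves $A_j$, then $N_j(y)$ is the pointwise stabiliser of $A_j$ in it, by genericity. It has finite index in $N_{j-1}(y)$, and both alternatives persist. Otherwise, genericity gives $f\in N_{j-1}(y)$ with $fA_j\cap A_j=\emptyset$, and Lemma 4.3 gives the second alternative. This proves the claim.

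For $j=m$, Lemma 4.2(b) excludes the second alternative. So a finite-index subgroup of $N$ consists of small elements.

Let $C$ be the closure, in the profinite topology of $G$, of the subgroup generated by all small elements. It is normal, and it is abelian by Lemma 4.2(a) and residual finiteness. The group $G/C$ is residually finite, and the image of $N$ in it is finite. Hence there is a finite-index subgroup $G_1$ with $G_1\cap N\le C$.

By definition, $G/N$ embeds in
$$\mathbb Z^\Sigma\times\prod_{\Lambda_i\text{ tame}}G/T_i.$$
Each $G/T_i$ in this product is virtually free, by Proposition 3.3(a). After shrinking $G_1$, its image lies in a direct product of free groups. Take $M=G_1\cap N$. ∎

### 4.3 Weakly branch groups and other obstructions

Let $G$ act faithfully on an infinite, locally finite rooted tree. The *rigid stabiliser* of a vertex $v$ consists of the elements supported in the subtree below $v$. The group is *weakly branch* if it acts transitively on each level and all rigid stabilisers are non-trivial. In that case the rigid stabilisers are infinite, the sizes of the levels are unbounded, and $G$ is residually finite.

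*Proof of Corollary B.* Suppose that a finitely generated weakly branch group $G$ embeds in $V$. Take $G_1$ and $M$ from Theorem A, with $G_1/M\le\Phi_1\times\dots\times\Phi_k$ and each $\Phi_i$ free. Let $K_v$ be the intersection of $G_1$ with the rigid stabiliser of $v$. It is non-trivial.

We check by induction on $d$ that the derived subgroup $K_v^{(d)}$ is non-trivial for every $v$. Take $1\neq f\in K_v^{(d)}$. It moves some vertex $w$ below $v$. For any $1\ne g\in K_w^{(d)}$, the commutator $[f,g]$ is a non-trivial element of $K_v^{(d+1)}$.

In particular, $K_v$ is not metabelian, so it has non-abelian image in some $\Phi_i$. On a level with more than $k$ vertices, two commuting subgroups $K_v$ and $K_w$ have non-abelian images in the same free group. This is impossible. ∎

**Corollary 4.4.** *Let $G\le V$ be infinite, finitely generated and residually finite.*

(a) *A finite-index subgroup of $G$ maps onto $\mathbb Z$.*

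(b) *If $G$ is just infinite, then it is virtually abelian.*

(c) *Suppose that, in every finite-index subgroup of $G$, non-trivial normal subgroups have trivial centraliser. Then $G$ is virtually free.*

*Proof.* Take $G_1$ and $M$ as in Theorem A, with $G_1$ normal in $G$. Either $G_1$ is abelian, or it has a non-trivial free quotient. This gives (a). Then $[G_1,G_1]$ is normal of infinite index in $G$, which gives (b).

In (c), we have $M=1$, and any two non-trivial normal subgroups of $G_1$ intersect non-trivially. So one of the projections of $G_1$ to a free group is injective. ∎

Part (c) recovers the theorem of Bleak and Salazar-Díaz on $\mathbb Z^2*\mathbb Z$ [3]. It applies equally to fundamental groups of closed hyperbolic surfaces.

**Question 4.5.** Which extensions allowed by Theorem A embed in $V$? Is every finitely presented residually finite subgroup of $V$ virtually a subgroup of a direct product of free groups?

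## 5. Solvable subgroups

### 5.1 The action on one orbit

**Proposition 5.1.** *Let $G\le V$ be reduced, and let $\Gamma$ be an infinite orbit such that $G|_\Gamma$ is solvable of derived length $d$. There are a finitely generated subgroup $K\le G$ and a $K$-orbit $B$ such that $H=K|_B$ has derived length at most $d-1$, and $G|_\Gamma$ embeds in $H\wr\mathbb Z$.*

*Proof.* The group $G$ acts on the closure $\overline\Gamma\subseteq X$ through the solvable group $G|_\Gamma$. By Corollary 2.6, every minimal subset of $\overline\Gamma$ is a point of $\Sigma'=\Sigma\cap\overline\Gamma$. Put
$$O=\overline\Gamma\setminus\Sigma',\qquad N=\bigcap_{a\in\Sigma'}\ker\varphi_a .$$
Call a subset of $O$ *bounded* if its closure misses $\Sigma'$. Each element of $N$ is the identity near $\Sigma'$, so it fixes a point of every unbounded set.

*Step 1: all $N$-orbits in $O$ are bounded.*

Suppose that $L\le N$ has an unbounded orbit $Lz$. The abelian group $L/[L,L]$ acts transitively on the set of $[L,L]$-orbits in $Lz$. Each of its elements has a fixed point there, so it acts trivially. Therefore $[L,L]z=Lz$.

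Starting from $L=N$ and iterating, an unbounded orbit $Nz$ would equal $N^{(d)}z=\{z\}$. This is absurd.

*Step 2: if $z\in O$ and $a\in\Sigma'$ lies in the closure of $Gz$, then $\varphi_a$ vanishes on the stabiliser of $z$.*

Otherwise, some $g$ fixes $z$ and has $\varphi_a(g)>0$. Choose $h\in G$ with $hz$ so close to $a$ that $g^nhz\to a$. Since $[G,G]\le N$, we have
$$g^nhz=(g^nhg^{-n}h^{-1})\,hz\in Nhz.$$
This contradicts Step 1.

*Step 3: $G/N\simeq\mathbb Z$, and the stabiliser of every point of $O$ lies in $N$.*

Let $a,b\in\Sigma'$. An element of $\ker\varphi_a$ fixes a point of $\Gamma$, so it lies in $\ker\varphi_b$ by Step 2. Hence $N=\ker\varphi_a$ for every $a\in\Sigma'$, and $G/N\simeq\mathbb Z$ by Lemma 2.3. Every orbit closure in $\overline\Gamma$ meets $\Sigma'$, so Step 2 also gives the statement on stabilisers.

*Step 4: the wreath product.*

Let $t\in G$ generate $G/N$, and let $B\subseteq\Gamma$ be an $N$-orbit. By Step 3, we have
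$$\Gamma=\bigsqcup_{j\in\mathbb Z}t^jB,$$
and $t$ has no periodic point in $O$. By Theorem 1.1, the iterates $t^j$ push each compact subset of $O$ into any neighbourhood of $\Sigma'$ as $j\to\pm\infty$.

Since $B$ is bounded, each element of $N$ acts non-trivially on only finitely many of the sets $t^jB$. Thus $G|_\Gamma$ embeds in the restricted wreath product $H\wr\mathbb Z$, where $H=N|_B$.

The group $N$ is generated by the $\langle t\rangle$-conjugates of finitely many elements. Only finitely many of these conjugates act non-trivially on $B$. They generate a subgroup $K$ with $K|_B=H$, and $B$ is a $K$-orbit.

Finally, for $f\in N$ and large $j$, the commutator $f\,t^jf^{-1}t^{-j}$ agrees with $f$ on $B$. So $H=[G,G]|_B$, and its derived length is at most $d-1$. ∎

### 5.2 The classification

Let $\mathcal W$ be the class of groups that embed in some $W_n$. It is closed under subgroups, finite direct products, and $H\mapsto H\wr\mathbb Z$. It is also closed under finite-index overgroups, since a group containing $H$ with index $k$ embeds in $H\wr\mathrm{Sym}(k)$.

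*Proof of Theorem C.* **(1) ⇒ (2).** We first show that $G|_\Gamma\in\mathcal W$ whenever $G\le V$ is finitely generated and $\Gamma$ is an orbit with $G|_\Gamma$ solvable. We argue by induction on the derived length, the case of length $0$ being trivial.

Let $G_0$ be a reduced subgroup of finite index. Then $\Gamma$ is a finite union of $G_0$-orbits, each of which is a point or infinite. By Proposition 5.1 and induction, $G_0$ acts on each of them through a group in $\mathcal W$. Hence $G_0|_\Gamma$ lies in $\mathcal W$, and so does $G|_\Gamma$.

Now let $G\le V$ be finitely generated and virtually solvable. By Theorem 1.2(b), a solvable finite-index subgroup embeds in the product of its actions on finitely many orbits. So $G\in\mathcal W$.

**(2) ⇒ (3).** We realise the finitely generated groups $W_n$ inside $V$, with all balls of radius $\rho$ in all orbital Schreier graphs of size $O(\rho^n)$.

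Suppose this is done for $W_n$. Let $t\in V$ be given by
$$0\xi\mapsto00\xi,\qquad 10\xi\mapsto01\xi,\qquad 11\xi\mapsto1\xi.$$
The cones $t^j[10]$, for $j\in\mathbb Z$, partition $\mathfrak C\setminus\{0^\infty,1^\infty\}$. A copy of $W_n$ supported in $[10]$ generates, together with $t$, a copy of $W_n\wr\mathbb Z$. Away from the two fixed points, it acts on $\mathbb Z\times\mathfrak C$, and the bound on ball sizes is multiplied by at most $2\rho+1$.

Placing $n+1$ copies of this group in disjoint cones, and permuting the cones rigidly, gives $W_{n+1}$. This costs only a constant factor.

The orbital Schreier graphs of a finitely generated subgroup $G\le W_n$ therefore have polynomial growth. By Theorem 1.2(b), finitely many of them are context-free and have transition group $G$.

**(3) ⇒ (1)** is Theorem 1.2(c). ∎

### 5.3 Groups without free subgroups

*Proof of Theorem D.* Let $G\le V$ be finitely generated without non-abelian free subgroups, and let $G_0$ be a reduced subgroup of finite index. By Corollary 2.6, $G_0$ has no infinite minimal set. Hence $\bigcap_{a\in\Sigma}\ker\varphi_a$ consists of small elements, and it contains $[G_0,G_0]$. By Lemma 4.2(a), all finite quotients of $G_0$ are metabelian. So the image of $G_0$ in any residually finite quotient of $G$ is metabelian. This proves the first part.

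If $G$ is itself residually finite, then $G_0$ is metabelian. By Proposition 5.1, it acts on each infinite orbit through a subgroup of $H\wr\mathbb Z$, with $H$ finitely generated abelian. Its finite orbits are points. By Theorem 1.2(b), $G_0$ embeds in a finite product of such wreath products. It therefore embeds in $(A\wr\mathbb Z)^k$, where $A$ is the product of the groups $H$ involved.

Conversely, a group that virtually embeds in $(A\wr\mathbb Z)^k$ belongs to $\mathcal W$, so it embeds in $V$. ∎

**Question 5.2.** Every $W_n$ satisfies a non-trivial law. Does every finitely generated subgroup of $V$ satisfying a non-trivial law embed in some $W_n$?

## References

[1] D. Bennett and C. Bleak, *A dynamical definition of f.g. virtually free groups*, Internat. J. Algebra Comput. 26 (2016), 105–121.

[2] C. Bleak, *An algebraic classification of some solvable groups of homeomorphisms*, J. Algebra 319 (2008).

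[3] C. Bleak and O. Salazar-Díaz, *Free products in R. Thompson's group V*, Trans. Amer. Math. Soc. 365 (2013).

[4] C. Bodart, D. D'Angeli, D. Perego and E. Rodaro, *A graph-theoretical characterisation of subgroups of Thompson's group V*, arXiv:2608.02111.

[5] M. G. Brin, *Higher dimensional Thompson groups*, Geom. Dedicata 108 (2004).

[6] J. Burillo, S. Cleary and C. E. Röver, *Obstructions for subgroups of Thompson's group V*, in Geometric and Cohomological Group Theory, Cambridge University Press, 2017, 1–4.

[7] N. Corwin and K. Haymaker, *The graph structure of graph groups that are subgroups of Thompson's group V*, Internat. J. Algebra Comput. 26 (2016).

[8] C. Druţu and M. Kapovich, *Geometric Group Theory*, American Mathematical Society, 2018.

[9] K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. 7 (1957).

[10] S. Hurtado and E. Militon, *Distortion and Tits alternative in smooth mapping class groups*, Trans. Amer. Math. Soc. 371 (2019).

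[11] J. Hyde, R. Skipper and M. C. B. Zaremsky, *Action graphs, semiconjugacy, and non-embedding in Thompson's group V*, arXiv:2605.20564.

[12] H. Jaspars, *On context-free subgroups and R. Thompson's group V*, arXiv:2608.01168.

[13] J. Lehnert and P. Schweitzer, *The co-word problem for the Higman–Thompson group is context-free*, Bull. Lond. Math. Soc. 39 (2007), 235–241.

[14] D. Malicet and E. Militon, *Random actions of homeomorphisms of Cantor sets embedded in a line and Tits alternative*, preprint, 2023.

[15] G. Margulis, *Free subgroups of the homeomorphism group of the circle*, C. R. Acad. Sci. Paris 331 (2000).

[16] A. Navas, *Quelques groupes moyennables de difféomorphismes de l'intervalle*, Bol. Soc. Mat. Mexicana 10 (2004), 219–244.

[17] P. M. Neumann, *The structure of finitary permutation groups*, Arch. Math. 27 (1976).

[18] C. E. Röver, *Constructing finitely presented simple groups that contain Grigorchuk groups*, J. Algebra 220 (1999), 284–313.
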